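\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal regularity of branching microstructures in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study limits of branching microstructures for cubic-to-tetragonal
transformations in geometrically linear elasticity. Simon proved that the
characteristic functions of twins lie in $B^{2/3}_{1,\infty}$, with a bound of
order $\eps^{-1}$, if austenite is absent and the volume fractions keep a
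distance $\eps$ from the pure phases. We improve the space to
$W^{2/3,1}=B^{2/3}_{1,1}$ and the bound to $\eps^{-2/3}$, and show that both are
optimal. Austenite is allowed, and its characteristic function always lies in
$W^{2/3,1}$. Further estimates cover pure phases and degenerate volume
fractions. For a class of layered configurations we determine exactly which ones
have finite energy. Their interfaces can have Hausdorff dimension exactly
$3-\frac23$.
\end{abstract}

\section{Introduction}
\subsection{Literature}
In the geometrically linear theory of cubic-to-tetragonal transformations,
stress-free martensite is locally a simple laminate, by a theorem of Dolzmann and
M\"uller \cite{DM}. Capella and Otto \cite{CO} showed that this remains
approximately true below the energy of the branching construction of Kohn and
M\"uller \cite{KM}. At that energy, habit planes and interfaces between different
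twins become possible. Simon classified the resulting macroscopic strains in the
absence of austenite \cite{S1}, and noted that with austenite they can be fully
three-dimensional.

The closest work to ours is Simon's second paper \cite{S2}, whose statements we
number as in its arXiv version. It uses the H-measures of Tartar \cite{T} and
G\'erard \cite{G} to assign a normal to almost every twinned point. Its main
theorem is a $B^{2/3}_{1,\infty}$-estimate for the resulting partition, assuming
that there is no austenite, no pure martensite and no small volume fraction. A
second theorem treats planar checkerboards. We know of no later improvement of
these estimates.

Related work mostly concerns minimizers or scaling laws for given boundary data.
For the scalar model, local energy bounds are due to Conti \cite{C00} and to
Conti, Diermeier, Koser and Zwicknagl \cite{CDKZ}, and the branching energy is
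known to scale with the power $\frac23$ of a small volume fraction \cite{C06}.
Scaling laws in linear elasticity include those of R\"uland and Tribuzio
\cite{RT} for three variants, of Conti, Kohn and Misiats \cite{CKM} for variable
volume fractions, and of Conti and Misiats \cite{CM} for general domains.

From \cite{S2} we take the structure of the H-measures, and the idea of deriving
a transport inequality after mollifying at scale $\delta\eta^{1/3}$. There the
transported quantity is the variance of the mollified phases, which recovers the
volume fraction up to an error of order $\delta$. We transport a quantity that
recovers it \emph{exactly} once $\delta$ is small compared to the local twin
width. This gives pointwise Lipschitz-type estimates, from which all our
regularity results follow.

\subsubsection*{Outline}
Subsection \ref{ss:energy} fixes the setting and Subsection \ref{ss:main} states
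the results. Section \ref{s:statements} presents the tools, namely wave
equations, a transport inequality and a branching construction. All proofs are in
Section \ref{s:proofs}.

\subsection{Definition of the energy}\label{ss:energy}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Austenite has strain
$e_0=0$, and the martensite variants have strains
\[
e_1=\operatorname{diag}(-2,1,1),\quad e_2=\operatorname{diag}(1,-2,1),\quad
e_3=\operatorname{diag}(1,1,-2).
\]
The indices $1,2,3$ are cyclic. For $u\in W^{1,2}(\Omega;\R^3)$ and
$\chi_0,\dots,\chi_3:\Omega\to\{0,1\}$ with $\sum_i\chi_i=1$ let
\[
E_\eta(u,\chi)=\eta^{-2/3}\int_\Omega\Big|e(u)-\sum_{i=1}^3\chi_ie_i\Big|^2dx
+\eta^{1/3}\sum_{i=1}^3|D\chi_i|(\Omega),
\]
where $e(u)=\frac12(Du+Du^T)$. With the standard basis $E_1,E_2,E_3$, the twin
normals are
\[
\nu_k^\pm=\tfrac1{\sqrt2}(E_{k+1}\pm E_{k-1}),\qquad N_k=\{\nu_k^+,\nu_k^-\},
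\qquad N=N_1\cup N_2\cup N_3 .
\]
They satisfy $e_{k-1}-e_{k+1}=6\,\nu_k^+\odot\nu_k^-$, where $\odot$ is the
symmetrized tensor product.

A \emph{finite energy sequence} is a sequence $(u_\eta,\chi_\eta)$ with
$\eta\to0$ and $\limsup E_\eta(u_\eta,\chi_\eta)<\infty$. After subtracting
infinitesimal rigid motions and passing to a subsequence, we have
$u_\eta\rightharpoonup u$ in $W^{1,2}$ and
$\chi_\eta\overset*\rightharpoonup\theta$ in $L^\infty$, and the two parts of the
energy converge weakly$^*$ to measures $E_{elast}$ and $E_{inter}$ on $\Omega$.
Using their Lebesgue densities we set
\[
\alpha=\frac{dE_{inter}}{d\mathcal L^3},\qquad
\beta=\Big(\frac{dE_{elast}}{d\mathcal L^3}\Big)^{1/2},\qquad
\E(V)=\Big(\int_V\alpha\Big)^{2/3}\Big(\int_V\beta^2\Big)^{1/3}.
\]
Note that $\E(\Omega)\le\limsup E_\eta(u_\eta,\chi_\eta)$.

A \emph{configuration} consists of $u\in W^{1,2}(\Omega;\R^3)$, functions
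$\theta_0,\dots,\theta_3\ge0$ with sum $1$, and disjoint measurable sets $T_\nu$,
$\nu\in N$, such that almost everywhere
\[
e(u)=\sum_i\theta_ie_i,\qquad\theta_0\in\{0,1\},\qquad
\{0<\theta_i<1\}=\bigcup_{\nu\in N\setminus N_i}T_\nu\quad(i=1,2,3).
\]
Thus a point is austenite, pure martensite, or twinned. On $T_\nu$ with
$\nu\in N_k$ exactly the variants $k\pm1$ are present. By Proposition
\ref{p:structure}, a finite energy sequence determines a configuration along a
subsequence, with $T_\nu$ the set where it oscillates in direction $\nu$. We call
this configuration its \emph{limit}. We write
\[
\chi_{[\nu]}=\chi_{T_\nu},\qquad m=1-\max_{0\le i\le3}\theta_i,\qquad
A_{[\nu]}=18\,m(1-m)\chi_{[\nu]} .
\]
Here $m$ is the volume fraction of the minority variant, and $A_{[\nu]}$ is the
density of the H-measures in \cite{S2}. For a configuration, $E_{\min}$ denotes
the infimum of $\limsup E_\eta$ over all finite energy sequences with this limit,
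with $\inf\emptyset=\infty$.

The constants $c,C\ge1$ are universal and may be enlarged from line to line. We
write $U_R=U+B_R(0)$, and $cB$ is the concentric dilate of a ball $B$.

\subsection{Main results}\label{ss:main}
We measure regularity by
\[
[f]_{U,R}=\int_0^R\ \sup_{|h|\le t}\|f(\cdot+h)-f\|_{L^1(U)}\,\frac{dt}{t^{5/3}},
\]
a local seminorm of $W^{2/3,1}=B^{2/3}_{1,1}$. Since the supremum increases with
$t$,
\begin{equation}\label{weak}
\|f(\cdot+h)-f\|_{L^1(U)}\le C|h|^{2/3}[f]_{U,2|h|}.
\end{equation}
Some statements assume that, for some $\eps\in(0,\frac14]$,
\begin{equation}\label{ND}
m\ge\eps\quad\text{almost everywhere on }\{m>0\}.
\end{equation}
Up to a universal factor in $\eps$, this is the non-degeneracy assumption of
\cite{S2}.

\begin{thm}\label{t:main}
Consider the limit of a finite energy sequence, an open set $U$ and $R>0$ with
$U_{cR}\subset\Omega$.
\begin{enumerate}[(i)]
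\item We have $\theta_0\in W^{2/3,1}(\Omega)$ and
$[\theta_0]_{U,R}\le C\,\E(U_{cR})$.
\item If \eqref{ND} holds and $\theta_1,\theta_2,\theta_3<1$ almost everywhere,
then $\chi_{[\nu]}\in W^{2/3,1}(\Omega)$ for all $\nu\in N$, and
\[
[\chi_{[\nu]}]_{U,R}\le C\eps^{-2/3}\,\E(U_{cR}).
\]
\end{enumerate}
In both cases the corresponding set has density $0$ or $1$ at
$\mathcal H^{7/3}$-almost every point of $\Omega$.
\end{thm}

For comparison, \cite[Theorem 1]{S2} also assumes $\theta_0=0$ and bounds the
left-hand side of \eqref{weak} by $C\eps^{-1}\E(U_{c|h|})|h|^{2/3}$. It is
therefore contained in part (ii).

Pure martensite causes a real obstruction. For any measurable $F:\R\to[0,1]$, the
volume fractions $\theta_2=1-\theta_1=F(x\cdot\nu_3^+)$ are generated by
stress-free laminates with $o(\eta^{-1/3})$ layers. The limiting energy vanishes,
while $\theta$ and $\chi_{[\nu_3^+]}$ need not have any regularity. The next
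theorem shows that such behavior is confined to regions with only two variants.

\begin{thm}\label{t:pure}
Consider the limit of a finite energy sequence and a ball $B$ of radius $R$ with
$cB\subset\Omega$. Suppose that
\[
\gamma:=\min_{k=1,2,3}\fint_B(\theta_0+\theta_k)\,dx>0 .
\]
Then for all $i=1,2,3$ and $\nu\in N$
\[
[\theta_i]_{B,R}+[A_{[\nu]}]_{B,R}\le C\gamma^{-1}\E(cB)+CR^{7/3}.
\]
If in addition \eqref{ND} holds, then
\[
[\chi_{[\nu]}]_{B,R}+[\chi_{\{\theta_i=1\}}]_{B,R}
\le C\gamma^{-1}\eps^{-2/3}\E(cB).
\]
\end{thm}

This applies to checkerboards, and also to the three-dimensional configurations
with austenite. The checkerboard estimate in \cite[Theorem 2]{S2} is stated
without a condition such as $\gamma>0$. Some condition is needed there too: if
one of the two sets defining the checkerboard is empty, we are in the situation
of the example above.

Both theorems come from the following estimates, which are of the type used by
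Haj\l asz \cite{H} to define Sobolev spaces. They require no assumption on the
limit.

\begin{thm}\label{t:pointwise}
Consider the limit of a finite energy sequence and an open set
$V\subset\Omega$. There is $g\ge0$ with
\[
\int_Vg^{2/3}dx\le C\,\E(V)
\]
such that the following hold for all $x,y\in V$ outside a null set with
$c|x-y|<\dist(x,\partial V)$.
\begin{enumerate}[(a)]
\item If $x\in T_\nu$ with $\nu\in N_k$ and $\theta_0(y)+\theta_k(y)>0$, then
$m(x)\le|x-y|\,g(x)$.
\item If $x\in T_\nu$ and $y\in T_{\tilde\nu}$ with $\nu\ne\tilde\nu$, then
\[
\min\{m(x),m(y)\}\le|x-y|\,(g(x)+g(y)).
\]
\item $|\theta_0(x)-\theta_0(y)|\le|x-y|\,(g(x)+g(y))$.
\end{enumerate}
\end{thm}

For layered configurations an estimate of this kind characterizes finite energy.
In the next two statements we fix $n\in N_1$ and take
\[
\Omega=\{x:0<x\cdot n<1,\ |x-(x\cdot n)n|<2\}.
\]

\begin{thm}\label{t:layers}
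Consider a configuration in which $\theta$ and all $\chi_{[\nu]}$ depend only on
$s=x\cdot n$. Assume \eqref{ND}, $\theta_1,\theta_2,\theta_3<1$ and
$\chi_{[n]}=0$. Let
\[
\Gamma(s)=\max_{i,\nu}\ \operatorname*{ess\,sup}_{0<s'<1}
\frac{\big((\theta_i\chi_{[\nu]})(s)-(\theta_i\chi_{[\nu]})(s')\big)_+}{|s-s'|}.
\]
Then
\[
\frac\eps C\int_0^1\Gamma^{2/3}ds\le E_{\min}\le C\int_0^1\Gamma^{2/3}ds .
\]
In particular, the configuration is the limit of a finite energy sequence if and
only if $\Gamma\in L^{2/3}(0,1)$.
\end{thm}

We do not obtain such a characterization for general three-dimensional
configurations. The construction behind the upper bound does show that Theorem
\ref{t:main} is sharp in three respects. Recall that the essential boundary of a
set consists of the points where it has neither density $0$ nor density $1$.

\begin{prop}\label{p:sharp}
There is an open set $U\subset\subset\Omega$ for which each of the following is
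realized by the limit of a finite energy sequence. In (i) and (ii) one can take
either $\chi=\theta_0$, or $\chi=\chi_{[\nu_3^+]}$ with
$\theta_1\equiv\theta_2\equiv\frac12$.
\begin{enumerate}[(i)]
\item Given any summable sequence $a_j\ge0$, we have for all large $j$
\[
\|\chi(\cdot+8^{-j}n)-\chi\|_{L^1(U)}\ge a_j(8^{-j})^{2/3}.
\]
\item The essential boundary of $\{\chi=1\}$ has Hausdorff dimension $\frac73$.
\item Given $\eps\in(0,\frac14]$, we have $m\equiv\eps$,
$T_{\nu_3^+}=\{x\cdot n<\frac12\}$ and $\E(\Omega)\le C\eps^{2/3}$.
\end{enumerate}
\end{prop}

By Theorem \ref{t:main}, summability in (i) is also necessary. The choice
$a_j=j^{-1}(\log j)^{-2}$ excludes all spaces $B^{2/3}_{1,q}$ with $q<1$, and any
higher order of differentiability in $L^1$. Part (iii) shows that $\eps^{-2/3}$
cannot be improved. Examples of every dimension below $\frac73$ were indicated in
\cite{S2}; part (ii) attains the endpoint.

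\section{Intermediate statements}\label{s:statements}
\subsection{Structure of the H-measures}
The only result about the energy that we quote is the following. It combines
Lemma 7, Proposition 8 and Corollary 9 of \cite{S2}, and rests on \cite{CO}.

\begin{prop}[Simon]\label{p:structure}
Along a subsequence of any finite energy sequence there are sets $T_\nu$ which
form a configuration together with $(u,\theta)$ and have the following property.
For $i=1,2,3$, real $\psi_1,\psi_2\in C_c(\Omega)$ and even
$a\in C(\mathbb S^2)$, the functions $f_\eta=\partial_i(u_{i,\eta}-u_i)$ satisfy
\[
\int_{\R^3}\widehat{\psi_1f_\eta}\ \overline{\widehat{\psi_2f_\eta}}\
a\Big(\frac\xi{|\xi|}\Big)d\xi\ \to\
9\sum_{\nu\in N\setminus N_i}a(\nu)\int_{T_\nu}\psi_1\psi_2\,\theta_i(1-\theta_i)\,dx .
\]
\end{prop}

Since $\theta_0\in\{0,1\}$, it follows that $\chi_{0,\eta}\to\theta_0$ strongly
in $L^2$.

\subsection{The wave equations}
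We orient the space diagonals as
\[
\D=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
\]
They sum to zero, and every $h\in\R^3$ satisfies
\begin{equation}\label{frame}
h=\tfrac14\sum_{v\in\D}(h\cdot v)\,v .
\end{equation}
Two diagonals form an \emph{$i$-pair} if their sum is $\pm2E_i$. Any two distinct
diagonals form an $i$-pair for exactly one $i$, and the two $i$-pairs partition
$\D$. For $\nu\in N_k$ we denote the $k$-pairs by $\{v,v'\}$ and $\{w,w'\}$ in
such a way that
\begin{equation}\label{pairs}
\nu^\perp=\operatorname{span}\{w,w'\},\qquad v\cdot\nu=-v'\cdot\nu=\pm\sqrt2 .
\end{equation}
Every pair occurs as $\{v,v'\}$ for exactly one $\nu$. If $i\ne k$, then each of
$w,w'$ forms an $i$-pair with one of $v,v'$.

Let $D_v^tf=f(\cdot+tv)-f$. The barycentric coordinates of the strain are
\[
q_i=\theta_i+\tfrac13\theta_0=\tfrac13(1-\partial_iu_i),\qquad q=(q_1,q_2,q_3).
\]
They are non-negative and sum to $1$. Let $\Pi$ be the orthogonal projection
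whose kernel consists of the diagonal trace-free matrices. The following
equations are those of \cite[Lemma 6]{S2}; see also \cite{DM,CO}.

\begin{lemma}\label{l:wave}
For each $i$-pair $\{v,w\}$ there is a linear map $L:\R^{3\times3}\to\R^3$ such
that every $W^{1,2}$ vector field $U$ satisfies
\begin{equation}\label{wave}
\partial_v\partial_wU_i=\operatorname{div}(L\Pi e(U)).
\end{equation}
In particular, every configuration satisfies $\partial_v\partial_wq_i=0$.
\end{lemma}

Hence $D_v^sD_w^tq_i(x)=0$ for all $s,t$ and almost all $x$ for which the
corresponding parallelogram lies in $\Omega$. As $q_i\ge0$, for these $x$ we get
\begin{equation}\label{par}
q_i(x)\le q_i(x+sv)+q_i(x+tw).
\end{equation}
Also, if $\D=\{v,w_1,w_2,w_3\}$, then any function $f$ satisfies the telescoping
identity
\begin{equation}\label{tele}
2f(z)-f(z+tv)-f(z-tv)=\sum_{j=1}^3D_v^tD_{w_j}^tf\Big(z+t\sum_{l<j}w_l\Big).
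\end{equation}
All points involved lie in $z+t\Lambda$, where $\Lambda\subset\overline{B_2(0)}$
is the finite set of sums of subsets of $\D$. The next lemma is a version on this
set of the rigidity arguments in \cite{DM,CO}.

\begin{lemma}\label{l:lattice}
For any configuration, any $t\ne0$ and almost all $z$ with
$\overline{B_{2|t|}(z)}\subset\Omega$ the following hold, where
$\bar m=\max_{z+t\Lambda}m$.
\begin{enumerate}[(i)]
\item If $\bar m<\frac1{12}$, then $\theta_0(z+tv)=\theta_0(z)$ for all $v\in\D$.
\item If $\bar m<\frac14$ and $\theta_0=0$ on $z+t\Lambda$, then
$q_k(z)\,|D_v^tD_{v'}^tq(z)|\le C\bar m$ for every $k$-pair $\{v,v'\}$.
\end{enumerate}
\end{lemma}

\subsection{The transport property}
Here we fix the limit of a finite energy sequence, $\nu\in N_k$ and
$i\in\{k+1,k-1\}$. The main step is to find minorants of $\theta_i\chi_{[\nu]}$
that are regular along the twin planes.

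\begin{lemma}\label{l:minorant}
For $\kappa\in(0,\frac12)$ and $\delta>0$ there is a measurable function $f$ with
$0\le f\le\theta_i\chi_{[\nu]}$ and
\begin{equation}\label{touch}
f\ge\min\Big\{\theta_i,\frac{1-2\kappa}{2\kappa}(1-\theta_i)\Big\}
\quad\text{a.e.\ on }T_\nu\cap\{2\delta\alpha\le\kappa\}.
\end{equation}
Moreover, for all $h\perp\nu$ and almost all $x$ with $[x,x+h]\subset\Omega$,
\begin{equation}\label{fLip}
|f(x+h)-f(x)|\le\frac{C|h|}{\kappa^{1/2}\delta}\int_0^1\beta(x+sh)\,ds .
\end{equation}
\end{lemma}

We obtain $f$ by applying a higher moment risk measure in the sense of Krokhmal
\cite{K} to the Young measure of the mollified phases. We can then choose
$\delta$ separately at each point, as is done near a habit plane in
\cite[Lemma 4]{S2}.

\begin{prop}\label{p:transport}
For all $h\perp\nu$ and almost all $x\in T_\nu$ with $[x,x+h]\subset\Omega$,
\begin{align}
m(x)-(\theta_i\chi_{[\nu]})(x+h)&\le C|h|\,\alpha(x)\int_0^1\beta(x+sh)\,ds,
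\label{tr1}\\
\theta_i(x)-(\theta_i\chi_{[\nu]})(x+h)
&\le\frac{C|h|\,\alpha(x)}{(1-\theta_i(x))^{3/2}}\int_0^1\beta(x+sh)\,ds .
\label{tr2}
\end{align}
\end{prop}

\subsection{A branching construction}
Conversely, one-sided Lipschitz bounds in all directions imply finite energy.

\begin{prop}\label{p:construction}
Consider a configuration. For all $k$ and $\nu\in N_k$ let
$p_\nu^\pm:\Omega\to[0,1]$ be measurable, with $p_\nu^\pm=\theta_{k\pm1}$ on
$T_\nu$ and $p_\nu^+p_\nu^-=0$ elsewhere. Suppose that $g\ge0$ is measurable and
that, for all $x,y$ outside a null set,
\[
p_\nu^\pm(x)-p_\nu^\pm(y)\le g(x)|x-y|,\qquad
|\theta(x)-\theta(y)|\le(g(x)+g(y))|x-y| .
\]
Then $E_{\min}\le C\int_\Omega g^{2/3}dx$.
\end{prop}

The twins are refined dyadically down to the width $\eta^{1/3}g^{-2/3}$. If $1/g$
is the distance to an interface, this is the length scale of \cite{KM,CM}.

\section{Proofs}\label{s:proofs}
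\subsection{The wave equations}
\begin{proof}[Proof of Lemma \ref{l:wave}]
By symmetry let $i=1$. The two operators in question are
$\partial_1^2-(\partial_2\pm\partial_3)^2$. With $S=e(U)$ we have
\begin{align*}
(\partial_1^2-\partial_2^2-\partial_3^2)U_1
&=\partial_1\operatorname{tr}S-2\partial_2S_{12}-2\partial_3S_{13},\\
\partial_2\partial_3U_1&=\partial_2S_{13}+\partial_3S_{12}-\partial_1S_{23}.
\end{align*}
The right-hand sides depend only on $\Pi S$, which proves \eqref{wave}. For a
configuration we have $\Pi e(u)=0$, and we differentiate \eqref{wave} in $x_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lattice}]
We rescale to $t=1$. For almost all $z$ the parallelogram identities hold on
$z+\Lambda$.

\textit{Step 1: Proof of (i).}\\
On a parallelogram belonging to an $i$-pair $\{v,w\}$ we have
$D_vD_w\theta_0=-3D_vD_w\theta_i$. The left-hand side is an integer in $[-2,2]$.
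The right-hand side is within $12\bar m<1$ of $3\mathbb Z$. So both vanish. Now
\eqref{tele} gives $2\theta_0(z)=\theta_0(z+v)+\theta_0(z-v)$, and (i) follows
from $\theta_0\in\{0,1\}$.

\textit{Step 2: Proof of (ii).}\\
Round $q$ to the nearest point $\bar q\in\{E_1,E_2,E_3\}$. Each component changes
by at most $\bar m<\frac14$, so the integer-valued $\bar q$ satisfies the same
parallelogram identities. It suffices to show that $\bar q(z)=E_k$ implies
$D_vD_{v'}\bar q(z)=0$.

Suppose not. Let $\{w,w'\}$ be the other $k$-pair and $y=z+v+v'=z-w-w'$. We have
\[
1+\bar q_k(y)=\bar q_k(y-v)+\bar q_k(y-v').
\]
If $\bar q(y)=E_k$, all four values equal $E_k$ and $D_vD_{v'}\bar q(z)=0$. Hence
$\bar q(y)=E_i$ with $i\ne k$. Then one of $\bar q(y-v)$, $\bar q(y-v')$ equals
$E_k$, and the other differs from $E_i$ because $D_vD_{v'}\bar q(z)\neq0$.

Let $\tilde v\in\{v,v'\}$ form an $i$-pair with $w$. Then
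\[
\bar q_i(y+w)-\bar q_i(y+w-\tilde v)=\bar q_i(y)-\bar q_i(y-\tilde v)=1,
\]
so $\bar q(y+w)=E_i$. Likewise $\bar q(y+w')=E_i$. Therefore
$D_wD_{w'}\bar q_k(y)=\bar q_k(z)=1$, a contradiction.
\end{proof}

\subsection{The transport property}
\begin{proof}[Proof of Lemma \ref{l:minorant}]
Fix a mollifier $0\le\varphi\in C_c^\infty(B_1(0))$ and let
$r=\delta\eta^{1/3}$. Besides convolution with $\varphi_r$ we use the
one-dimensional average
\[
K_r\psi(x)=\int\varphi(y)\,\psi(x-r(y\cdot\nu)\nu)\,dy .
\]
Extend $\chi_{i,\eta}$ by zero and set
\[
X_\eta=K_r\chi_{i,\eta},\qquad Y_\eta=\chi_{[\nu]}(\theta_i-X_\eta).
\]
Along a subsequence, $X_\eta$ generates a Young measure $\mu_x$ on $[0,1]$ with
mean $\theta_i(x)$. We write $\approx$ if a difference tends to zero in
$L^2(\R^3)$.

\textit{Step 1: Localizing in frequency at $\pm\nu$ amounts to multiplying by
$\chi_{[\nu]}$.}\\
Let $B$ be a ball with $2B\subset\subset\Omega$, and let
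$\zeta\in C_c^\infty(2B;[0,1])$ equal $1$ near $\overline B$. Set
$U_\eta=\zeta(u_\eta-u)$ and $W_\eta=\frac13\partial_iU_{i,\eta}$. The energy
bound and the strong $L^2$-convergence of $u_\eta$ and $\chi_{0,\eta}$ give
\[
W_\eta\approx\tfrac13\zeta\,\partial_i(u_{i,\eta}-u_i)
\approx\zeta(\theta_i-\chi_{i,\eta}).
\]
Let $a\in C^\infty(\mathbb S^2;[0,1])$ be even with $a(\nu)=1$. We take it
supported so close to $\pm\nu$ that it vanishes at all other normals and that
$|\xi\cdot v|,|\xi\cdot v'|\ge1$ on its support, with $v,v'$ as in \eqref{pairs}.
Let $P$ be the Fourier multiplier with symbol $a(\xi/|\xi|)$. For
$\psi\in C_c(\Omega)$, expanding the square and using Proposition
\ref{p:structure} yields
\[
\lim_{\eta\to0}\|PW_\eta-\psi W_\eta\|_{L^2}^2
=\int(\chi_{[\nu]}-\psi)^2\zeta^2\theta_i(1-\theta_i)\,dx .
\]
Also $\limsup\|(\psi-\chi_{[\nu]})W_\eta\|_{L^2}\le\|\psi-\chi_{[\nu]}\|_{L^2}$.
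Letting $\psi\to\chi_{[\nu]}$ in $L^2$ we obtain
\begin{equation}\label{loc}
PW_\eta\approx\zeta\chi_{[\nu]}(\theta_i-\chi_{i,\eta}).
\end{equation}

\textit{Step 2: The functions $Z_\eta=\varphi_r*PW_\eta$ satisfy
$Z_\eta\approx\zeta Y_\eta$.}\\
The symbols of $\varphi_r*$ and $K_r$ are $\hat\varphi(r\xi)$ and
$\hat\varphi(r(\xi\cdot\nu)\nu)$. Since $|\nabla\hat\varphi(\xi)|\le C/|\xi|$,
they differ by at most $C\vartheta$ on the cone of small aperture $\vartheta$
about $\pm\nu$, uniformly in $r$. By \eqref{loc}, replacing $a$ by a symbol
supported in this cone changes $PW_\eta$ only by a null sequence in $L^2$. As
$\vartheta$ is arbitrary,
\[
Z_\eta\approx K_rPW_\eta\approx
K_r\big(\zeta\chi_{[\nu]}(\theta_i-\chi_{i,\eta})\big)\approx\zeta Y_\eta .
\]
The last step uses $|\chi_{i,\eta}|\le1$ and the $L^2$-continuity of translations
for the fixed functions $\zeta\chi_{[\nu]}$ and $\zeta\chi_{[\nu]}\theta_i$. From
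now on $a$ is a fixed, universal symbol.

\textit{Step 3: For unit vectors $d\perp\nu$ we have}
\begin{equation}\label{grad}
\limsup_{\eta\to0}\int_B|\partial_dZ_\eta|^2dx\le C\delta^{-2}E_{elast}(2B).
\end{equation}
By \eqref{pairs} it suffices to treat $\partial_w$ and, in the same way,
$\partial_{w'}$. Say that $\{v,w\}$ is an $i$-pair. Let $S$ be the multiplier
with symbol $a(\xi/|\xi|)\,\xi_i/(\xi\cdot v)$, which is $0$-homogeneous and
smooth away from the origin. Equation \eqref{wave} gives
\[
3\,\partial_wZ_\eta=\operatorname{div}\Big(\varphi_r*SL\big[\zeta\,\Pi e(u_\eta)
+\Pi(\nabla\zeta\odot(u_\eta-u))\big]\Big).
\]
The first term in brackets contributes at most
$Cr^{-1}\|\zeta\,\Pi e(u_\eta)\|_{L^2}$ to the $L^2$-norm. Since
$|\Pi e(u_\eta)|\le|e(u_\eta)-\sum_j\chi_{j,\eta}e_j|$, this gives the right-hand
side of \eqref{grad}. The second term tends to zero in $L^2$ and is supported in
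a fixed compact set disjoint from $\overline B$. The kernel of $S$ is smooth away
from the origin, so the contribution of this term tends to zero uniformly on $B$.

\textit{Step 4: Definition and regularity of $f$.}\\
For $b\in\mathbb Q$ let
\[
F_b(x)=\int\big(\chi_{[\nu]}(x)(\theta_i(x)-z)-b\big)_+^2\,d\mu_x(z),\qquad
f=\inf_{b\in\mathbb Q}\big(b+\kappa^{-1/2}F_b^{1/2}\big).
\]
Letting $b\downarrow(\theta_i\chi_{[\nu]})(x)$ shows that
$f\le\theta_i\chi_{[\nu]}$. If $\lambda:[0,1]\to[0,1]$ is a Borel function with
$\int\lambda\,d\mu_x\ge\kappa$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
f(x)\ge\chi_{[\nu]}(x)\,
\frac{\int\lambda(z)(\theta_i(x)-z)\,d\mu_x(z)}{\int\lambda\,d\mu_x}.
\end{equation}
The choice $\lambda=1$ yields $f\ge0$.

Let $\tilde Z_\eta$ be the truncation of $Z_\eta$ to $[-1,1]$. By Step 2,
$(\tilde Z_\eta-b)_+^2$ converges weakly$^*$ to $F_b$ on $B$. Its derivative in
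direction $d$ is bounded by $2(\tilde Z_\eta-b)_+|\partial_dZ_\eta|$. Hence
$\partial_dF_b\in L^2(B)$ by \eqref{grad}, and
\[
\int_B|\partial_dF_b|\,dx\le\frac C\delta\Big(\int_BF_b\,dx\Big)^{1/2}
E_{elast}(2B)^{1/2}.
\]
Neither $F_b$ nor $C$ depends on $B$. Shrinking $B$ to a point we find
$|\partial_dF_b|\le C\delta^{-1}F_b^{1/2}\beta$ almost everywhere. Therefore
$|\partial_d(F_b+\tau)^{1/2}|\le C\delta^{-1}\beta$ for every $\tau>0$. We
integrate along segments, let $\tau\to0$ and take the countable infimum over $b$
to obtain \eqref{fLip}.

\textit{Step 5: Proof of \eqref{touch}.}\\
If $0<X_\eta(x)<1$, then $\chi_{i,\eta}$ has a jump on the line $x+\R\nu$ within
distance $r$ of $x$. Slicing gives, for small $\eta$,
\[
|\{0<X_\eta<1\}\cap B|\le2r\,|D\chi_{i,\eta}|(B+B_r(0)).
\]
Since $(0,1)$ is open, we get
$\int_B\mu_x((0,1))\,dx\le2\delta E_{inter}(\overline B)$ in the limit. Thus
$\mu_x((0,1))\le2\delta\alpha(x)$ almost everywhere.

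Let $x\in T_\nu$ be such a point with $2\delta\alpha(x)\le\kappa$. If
$\mu_x(\{0\})\ge\kappa$, then \eqref{dual} with $\lambda=\chi_{\{0\}}$ gives
$f(x)\ge\theta_i(x)$. Otherwise $\mu_x([0,1))<2\kappa$. We then take $\lambda=1$
on $[0,1)$ and choose $\lambda(1)$ so that $\int\lambda\,d\mu_x=2\kappa$. As
$\int\lambda(z)(1-z)\,d\mu_x=1-\theta_i(x)$, inequality \eqref{dual} becomes
\[
f(x)\ge\frac{1-\theta_i(x)}{2\kappa}-(1-\theta_i(x)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transport}]
Apply Lemma \ref{l:minorant} for all rational $\kappa$ and $\delta$. For almost
all $x$ as in the statement the integral below is finite, and
\[
\min\Big\{\theta_i(x),\frac{1-2\kappa}{2\kappa}(1-\theta_i(x))\Big\}
-(\theta_i\chi_{[\nu]})(x+h)\le\frac{C|h|}{\kappa^{1/2}\delta}\int_0^1\beta(x+sh)\,ds
\]
whenever $2\delta\alpha(x)\le\kappa$. Let $\delta\uparrow\kappa/(2\alpha(x))$, or
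$\delta\to\infty$ if $\alpha(x)=0$. The resulting inequality extends to all
$\kappa\in(0,\frac12)$ by continuity. For $\kappa=\frac14$ the minimum is $m(x)$,
and for $\kappa=\frac12(1-\theta_i(x))$ it is $\theta_i(x)$.
\end{proof}

\subsection{A branching construction}
\begin{proof}[Proof of Proposition \ref{p:construction}]
We may assume $I:=\int_\Omega g^{2/3}<\infty$. We may also assume
$g\ge2^{3j_0/2}$ for some $j_0\in\mathbb Z$, by taking the maximum with this
constant and letting $j_0\to-\infty$ at the end. Let $\Omega'$ be a set of full
measure on which $g$ is finite and the hypotheses hold. For $x\in\Omega'$ let
$J(x)\ge j_0$ be the least integer with $2^{3J(x)/2}\ge g(x)$. Then
$\int_\Omega2^J\le2I$.

\textit{Step 1: Sawtooth profiles.}\\
Fix $\nu$ and drop it from the notation. The functions
\[
p_j^\pm(x)=\inf_{y\in\Omega'}\big(p^\pm(y)+2^{3j/2}|x-y|\big)
\]
are non-negative, $2^{3j/2}$-Lipschitz and increasing in $j$. On $\Omega'$ they
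are at most $p^\pm$, with equality if $j\ge J(x)$.

Set $\Phi_{j_0-1}=0$. For $j\ge j_0$ and $\sigma$ in a dyadic interval $[s,s']$
of length $2^{-j}$ define, in the manner of McShane's extension formula
\cite{M},
\[
\Phi_j(x,\sigma)=\min\big\{\Phi_{j-1}(x,s)+p_j^-(x)(\sigma-s),\
\Phi_{j-1}(x,s')+p_j^+(x)(s'-\sigma)\big\}.
\]
By induction the slopes of $\Phi_{j-1}(x,\cdot)$ lie in $[-p_j^+,p_j^-]$, so
$\Phi_j=\Phi_{j-1}$ at $s$ and $s'$. Thus $\Phi_j(x,\cdot)$ is continuous,
$2^{-j_0}$-periodic and zero at $0$. On each $[s,s']$ it is concave with slopes
in $\{-p_j^+,p_j^-\}$. The Lipschitz constant in $x$ grows by at most
$2^{-j}2^{3j/2}$ in step $j$, whence
\begin{equation}\label{PhiLip}
|\Phi_j(x,\sigma)-\Phi_j(y,\sigma)|\le C2^{j/2}|x-y| .
\end{equation}
If $j>J(x)$, the two slopes do not change in step $j$, and concavity gives
$\Phi_j(x,\cdot)=\Phi_{j-1}(x,\cdot)$. So $\Phi=\lim_j\Phi_j$ exists on
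$\Omega'\times\R$, is bounded, and has $\partial_\sigma\Phi\in\{-p^+,p^-\}$. For
$x\notin T_\nu$ the function $\Phi(x,\cdot)$ is monotone and periodic, hence
zero.

Gradients of Lipschitz functions agree almost everywhere on the set where the
functions agree. So $\nabla\Phi_j$ is eventually constant in $j$ at almost every
point, and $|\nabla_x\Phi_j|\le C2^{J/2}$ for all $j$. By dominated convergence
$\Phi$ is of class $W^{1,2}$ on $\Omega$ times any bounded interval, with
$|\nabla_x\Phi|\le C2^{J/2}$.

\textit{Step 2: The displacement and a preliminary partition.}\\
For a shift $\omega\in(0,2^{-j_0})$ let
$\sigma_\nu(x)=\omega+\eta^{-1/3}x\cdot\nu$ and
\[
\Psi_\nu(x)=\eta^{1/3}\Phi_\nu(x,\sigma_\nu(x)),\qquad
\phi_\nu(x)=\partial_\sigma\Phi_\nu(x,\sigma_\nu(x)).
\]
For almost all $\omega$ we have $\Psi_\nu\in W^{1,2}(\Omega)$, and
\begin{equation}\label{elast}
\fint\int_\Omega|\nabla\Psi_\nu-\phi_\nu\nu|^2dx\,d\omega\le C\eta^{2/3}I .
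\end{equation}
For $\nu\in N_k$ choose $b_\nu$ with $b_\nu\odot\nu=e_{k+1}-e_{k-1}$, and set
$u_\eta=u+\sum_\nu b_\nu\Psi_\nu$. Define $\tilde\chi$ from $\theta$ by replacing
$\theta_{k\pm1}$ with $\theta_{k\pm1}\pm\phi_\nu$ on each $T_\nu$, $\nu\in N_k$.
Then $\tilde\chi$ is a partition into phases, and
\[
e(u_\eta)-\sum_i\tilde\chi_ie_i=\sum_\nu b_\nu\odot(\nabla\Psi_\nu-\phi_\nu\nu).
\]

\textit{Step 3: Oscillation of $\tilde\chi$ at scale $\eta$.}\\
Let $x,y\in\Omega'$ with $|x-y|\le3\eta$, and let $j=\max\{J(x),J(y)\}$. On a
dyadic interval of length $2^{-j}$ the function
$\Phi_\nu(x,\cdot)-\Phi_\nu(y,\cdot)$ has at most three affine pieces. By
\eqref{PhiLip}, the mean modulus of its derivative is at most $C2^{3j/2}\eta$.
Moreover, $\partial_\sigma\Phi_\nu(y,\cdot)$ has at most two jumps per such
interval, and $|\sigma_\nu(x)-\sigma_\nu(y)|\le3\eta^{2/3}$. Together with the
hypothesis on $\theta$ this gives
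\[
\fint|\tilde\chi(x)-\tilde\chi(y)|\,d\omega
\le C\min\{1,\ 2^{3j/2}\eta+2^j\eta^{2/3}\}\le C2^j\eta^{2/3}.
\]
We can therefore fix $\omega$ such that the bounds \eqref{elast} hold without the
average and
\[
\Delta:=\eta^{-3}\iint_{x,y\in\Omega,\ |x-y|\le3\eta}
|\tilde\chi(x)-\tilde\chi(y)|\,dx\,dy\le C\eta^{2/3}I .
\]

\textit{Step 4: The energy bound.}\\
Take a grid of cubes of side $\eta$. On each cube contained in $\Omega$ let
$\chi_\eta$ be a phase of $\tilde\chi$ with the largest volume in that cube. This
phase fills at least a quarter of the cube. Hence the $L^1$-distance between
$\chi_\eta$ and $\tilde\chi$ on these cubes is at most $C\Delta$, and at most
$C\eta^{-3}\Delta$ pairs of adjacent cubes carry different phases. On the
$O(\eta^{-2})$ remaining cubes, which meet $\partial\Omega$, choose austenite.
Then
\[
E_\eta(u_\eta,\chi_\eta)\le CI+C\eta^{-2/3}\Delta+O(\eta^{1/3})
\le CI+O(\eta^{1/3}).
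\]

\textit{Step 5: Identification of the limit.}\\
We have $u_\eta-u\to0$ in $L^\infty$ and $\chi_{0,\eta}\to\theta_0$ in $L^1$.
With the energy bound this gives $\chi_\eta\overset*\rightharpoonup\theta$. The
derivatives of $\Psi_\nu$ orthogonal to $\nu$ tend to zero in $L^2$. By the
localization principle \cite[Theorem 1.6]{T}, any H-measure of $\phi_\nu$ is
therefore carried by the directions $\pm\nu$. In space it is carried by $T_\nu$,
because $|\phi_\nu|\le\chi_{[\nu]}$. Up to a null sequence in $L^2$,
$\partial_i(u_{i,\eta}-u_i)$ is a linear combination of the $\phi_\nu$. So each
set given by Proposition \ref{p:structure} is contained in the prescribed
$T_\nu$. Both families partition $\{m>0\}$, so they agree.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{t:pointwise}]
Let $M_d\psi(x)=\sup_{t>0}\fint_{-t}^t|\psi(x+sd)|\,ds$. By the one-dimensional
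maximal theorem, $M_d$ is bounded on $L^2(\R^3)$. Also $M_d\psi\ge|\psi|$ almost
everywhere. Set
\begin{equation}\label{g0}
g_0=C\chi_V\,\alpha\sum_{d,d'}M_dM_{d'}(\chi_V\beta),
\end{equation}
where $d,d'$ range over $\D\cup N\cup\{E_1,E_2,E_3\}$. H\"older's inequality
gives $\int g_0^{2/3}\le C\E(V)$.

We prove (a) and (b) with $g_0$ for each fixed $h=y-x$ and almost all $x$. By
Fubini's theorem they then hold for almost all pairs. They extend to all pairs of
points at which $g_0$, $m$, $\chi_{[\nu]}$ and $\chi_{\{q_k>0\}}$ are
approximately continuous. If $c$ is large, all points used below lie in $V$.

\textit{Step 1: Proof of (a).}\\
Take $v,v',w,w'$ as in \eqref{pairs}, and let $s=-(h\cdot\nu)/(v\cdot\nu)$. Both
$y+sv$ and $y-sv'$ lie in $x+\nu^\perp$, and \eqref{par} gives
\[
q_k(y)\le q_k(y+sv)+q_k(y-sv').
\]
Each of these two points has the form $x+tw+t'w'$, where $t,t'$ depend linearly
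on $h$. Again by \eqref{par},
\[
q_k(x+tw+t'w')\le q_k(x+tw)+q_k(x+t'w').
\]
As $q_k(y)>0$, we find $q_k>0$ at one of four points on the lines $x+\R w$ and
$x+\R w'$, within distance $C|h|$ of $x$. That point is not in $T_\nu$. Hence
\eqref{tr1} gives $m(x)\le|h|g_0(x)$.

\textit{Step 2: Proof of (b).}\\
Let $\nu\in N_k$. If $\tilde\nu\notin N_k$, then $\theta_k(y)>0$ and (a) applies.
Otherwise $\nu,\tilde\nu,E_k$ is an orthonormal basis, and we write
$h=a\nu+b\tilde\nu+h_kE_k$. For $|\tau|\le|h|$ let $z=x+b\tilde\nu+\tau E_k$.
Then $z-x\perp\nu$ and $z-y\perp\tilde\nu$. Since $z$ cannot lie in both $T_\nu$
and $T_{\tilde\nu}$, inequality \eqref{tr1} at $x$ or at $y$ gives
\begin{align*}
\min\{m(x),m(y)\}&\le C|h|\,\alpha(x)\int_0^1\beta(x+sb\tilde\nu+s\tau E_k)\,ds\\
&\quad+C|h|\,\alpha(y)\int_0^1\beta(y-sa\nu+s(\tau-h_k)E_k)\,ds .
\end{align*}
After averaging in $\tau$, the two integrals are bounded by
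$CM_{\tilde\nu}M_{E_k}(\chi_V\beta)(x)$ and $CM_\nu M_{E_k}(\chi_V\beta)(y)$.

\textit{Step 3: Proof of (c).}\\
Call a ball \emph{mixed} if both $\{\theta_0=1\}$ and $\{\theta_0=0\}$ fill at
least $\frac1{16}$ of it. Let $x$ and $y$ be density points of these two sets,
and let $\ell=|x-y|$. If some ball of radius at most $\ell$ about $x$ or $y$ is
exactly half austenite, it is mixed. Otherwise, by continuity in the radius,
$B_\ell(x)$ and $B_\ell(y)$ have opposite majorities, and $B_{2\ell}(x)$ is
mixed. In either case there is a mixed ball $B=B_r(z)$ with $z\in\{x,y\}$ and
$r\le2\ell$.

Let $T=\{m\ge\frac1{12}\}\cap8B$. Splitting a translation by \eqref{frame} and
using Lemma \ref{l:lattice}(i), we get
\[
\|\theta_0(\cdot+h)-\theta_0\|_{L^1(B)}\le C|T|\qquad\text{for }|h|\le2r .
\]
Since $B$ is mixed, averaging in $h$ gives $|B|\le C|T|$. As $B$ contains
austenite, (a) shows that $g_0\ge1/(108r)$ almost everywhere on $T$. With the
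Hardy--Littlewood maximal operator $M$ on $\R^3$ we conclude
\[
1\le C\ell\,\big(M(g_0^{1/3})(z)\big)^3 .
\]
So $g=g_0+C(M(g_0^{1/3}))^3$ satisfies (a), (b) and (c). The $L^2$-boundedness of
$M$ gives $\int g^{2/3}\le C\int g_0^{2/3}$.
\end{proof}

In the next two proofs $g$ is the function from Theorem \ref{t:pointwise}, and
\[
H(t)=\int_V\min\{1,tg\}\,dx .
\]
This function is increasing, and $H(\lambda t)\le\lambda H(t)$ for
$\lambda\ge1$. By Fubini's theorem, for all $\lambda>0$,
\begin{equation}\label{H}
\int_0^\infty H(\lambda t)\,\frac{dt}{t^{5/3}}
=\frac92\lambda^{2/3}\int_Vg^{2/3}dx\le C\lambda^{2/3}\E(V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\chi=\theta_0$ and $\lambda=1$ in case (i), and $\chi=\chi_{[\nu]}$ and
$\lambda=1/\eps$ in case (ii). In the second case almost every point is twinned
or austenite. Hence parts (b) and (c) of Theorem \ref{t:pointwise} give
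\begin{equation}\label{haj}
|\chi(x)-\chi(y)|\le\lambda|x-y|\,(g(x)+g(y))
\end{equation}
in both cases. For $V=U_{cR}$ and $|h|<R$ it follows that
$\|\chi(\cdot+h)-\chi\|_{L^1(U)}\le2H(\lambda|h|)$. The two estimates now follow
from \eqref{H}.

Next take $V=\Omega$ and $G=\lambda g+c/\dist(\cdot,\partial\Omega)$. Then
$G^{2/3}$ is integrable, because $\Omega$ is Lipschitz. For all $x,y$ outside a
null set, $\chi(x)\ne\chi(y)$ implies $2|x-y|\max\{G(x),G(y)\}\ge1$. Therefore
\[
\int_\Omega\int_\Omega\frac{|\chi(x)-\chi(y)|}{|x-y|^{11/3}}\,dy\,dx
\le2\int_\Omega\int_{2|h|G(x)\ge1}\frac{dh}{|h|^{11/3}}\,dx
\le C\int_\Omega G^{2/3}dx,
\]
which proves $\chi\in W^{2/3,1}(\Omega)$.

Finally, in a ball $B_r(z)\subset\Omega$ we have $G\ge1/(4r)$ almost everywhere
on one of the sets $\{\chi=0\}$, $\{\chi=1\}$. The smaller of their volume
fractions is thus at most $Cr^{-7/3}\int_{B_r(z)}G^{2/3}$. As $G^{2/3}$ is
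integrable, this tends to zero with $r$ for $\mathcal H^{7/3}$-almost all $z$
\cite[Section 2.4.3]{EG}. By continuity in $r$, the density at such a point is
$0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pure}]
Take $V=cB$, with $c$ so large that Theorem \ref{t:pointwise} applies throughout
$20B$. Let $0<|t|\le R$ and $\nu\in N_k$. With the notation \eqref{pairs} set
$Q=D_v^tD_{v'}^tq$. Lemma \ref{l:wave} gives $Q_k=0$, and
$\partial_wQ_i=\partial_{w'}Q_i=0$ for $i\ne k$. So on $10B$ the function $Q$
depends only on $x\cdot\nu$. Note also that $Q_1+Q_2+Q_3=0$.

\textit{Step 1: Let $G(z)=4|t|\max_{z+t\Lambda}g$. Almost everywhere on $10B$ we
have $q_k|Q|\le C\min\{1,G\}$. Under \eqref{ND} we have $q_k|Q|=0$ where
$G<\eps$.}\\
We may assume $G(z)<\frac14$. By Theorem \ref{t:pointwise}(c), $\theta_0$ is
constant on $z+t\Lambda$. If it equals $1$, then $Q(z)=0$. So let it equal $0$,
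and let $\bar m=\max_{z+t\Lambda}m$.

Suppose that $\bar m>G(z)$. The maximum is attained at a twinned point, with
normal in some $N_l$. Theorem \ref{t:pointwise}(a) forces $q_l=0$ on
$z+t\Lambda$. If $l=k$, then $q_k(z)=0$. If $l\ne k$, then $Q_l(z)=Q_k(z)=0$ and
so $Q(z)=0$.

If instead $\bar m\le G(z)$, Lemma \ref{l:lattice}(ii) gives
$q_k(z)|Q(z)|\le C\bar m$. Under \eqref{ND}, $\bar m<\eps$ implies $\bar m=0$.
This proves both claims.

\textit{Step 2: Removing the factor $q_k$.}\\
Let $\Theta$ be $|Q|$ or $\chi_{\{Q\ne0\}}$. For $y\in B$ and $|s|\le5R$ the
points $y+sv$ and $y-sv'$ lie in $10B$ and have the same component along $\nu$.
Since $\Theta$ depends only on this component, \eqref{par} gives for almost all
$y\in B$
\begin{align*}
q_k(y)\int_{6B}\Theta\,dx&\le CR^2\int_{-5R}^{5R}q_k(y)\,\Theta(y+sv)\,ds\\
&\le CR^2\int_{-5R}^{5R}\big((q_k\Theta)(y+sv)+(q_k\Theta)(y-sv')\big)\,ds .
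\end{align*}
Integration in $y$ yields $\gamma\int_{6B}\Theta\le C\int_{10B}q_k\Theta$. By
Step 1,
\begin{equation}\label{Q}
\int_{6B}|Q|\,dx\le\frac C\gamma H(|t|),\qquad
|\{Q\ne0\}\cap6B|\le\frac C\gamma H\Big(\frac{|t|}\eps\Big),
\end{equation}
where the second bound assumes \eqref{ND}. As $\nu$ was arbitrary, these bounds
hold for all pairs of distinct diagonals.

\textit{Step 3: The volume fractions and the densities $A_{[\nu]}$.}\\
By \eqref{tele} and \eqref{Q} we have
$\|(D_v^t)^2q\|_{L^1(4B)}\le C\gamma^{-1}H(|t|)$ for all $v\in\D$. As in
Marchaud's inequality, we iterate $D_v^t=\frac12D_v^{2t}-\frac12(D_v^t)^2$ until
the step exceeds $R$. Together with \eqref{frame} this gives, for $|h|\le R$,
\[
\|q(\cdot+h)-q\|_{L^1(B)}\le\frac C\gamma\sum_{j\ge0}2^{-j}H(2^j|h|)+CR^2|h| .
\]
By \eqref{H} and $\sum_j2^{-j/3}<\infty$ we obtain the asserted bound for $q$. It
passes to $\theta_i=q_i-\frac13\theta_0$ by Theorem \ref{t:main}(i).

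If $x\in T_\nu$ and $y\notin T_\nu$, then
$m(x)\le|m(x)-m(y)|+\min\{m(x),m(y)\}$. The minimum either vanishes or is
controlled by Theorem \ref{t:pointwise}(b). Thus in all cases
\[
|A_{[\nu]}(x)-A_{[\nu]}(y)|\le C|\theta(x)-\theta(y)|
+C\min\{1,|x-y|(g(x)+g(y))\},
\]
and the bound for $A_{[\nu]}$ follows from \eqref{H}.

\textit{Step 4: The characteristic functions.}\\
Assume \eqref{ND}. We have $\{\theta_i=1\}=\{q=E_i\}$, and $E_i$ is an extreme
point of the simplex in which $q$ takes its values. So if $q(z)=E_i$ and the
right-hand side of \eqref{tele} vanishes for $f=q$, then $q(z\pm tv)=E_i$. The
second bound in \eqref{Q} and \eqref{frame} give, for $|h|\le R$,
\[
\|\chi_{\{\theta_i=1\}}(\cdot+h)-\chi_{\{\theta_i=1\}}\|_{L^1(B)}
\le C\gamma^{-1}H(|h|/\eps).
\]
If $\chi_{[\nu]}(x)\ne\chi_{[\nu]}(y)$, then either exactly one of the two points
is pure martensite, or \eqref{haj} holds with $\lambda=1/\eps$. So $\chi_{[\nu]}$
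satisfies the same bound. We conclude with \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:layers}]
For the upper bound take $p_\nu^\pm=\theta_{k\pm1}\chi_{[\nu]}$ for $\nu\in N_k$.
The inequality $p_\nu^\pm(s)-p_\nu^\pm(s')\le\Gamma(s)|s-s'|$ holds for almost
all $s'$, hence at all Lebesgue points $s'$. As there is no pure martensite,
$\theta_i=\sum_\nu\theta_i\chi_{[\nu]}$ for $i=1,2,3$. So Proposition
\ref{p:construction} applies with $g(x)=C\Gamma(x\cdot n)$.

For the lower bound take a finite energy sequence with the given limit. Every
$\nu\in N\setminus\{n\}$ satisfies $|\nu\cdot n|\le\frac12$. Hence there is
$d_\nu\perp\nu$ with $d_\nu\cdot n=1$ and $|d_\nu-n|<1$. Let $x\in\Omega$ have
distance less than $1$ from the axis. Then the line $x+\R d_\nu$ reaches every
height $s'\in(0,1)$ inside $\Omega$. By \eqref{tr2} and Fubini's theorem, almost
all such $x$ satisfy
\[
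\eps^{3/2}\,\Gamma(x\cdot n)\le C\alpha(x)\sum_{\nu\ne n}
M_{d_\nu}(\chi_\Omega\beta)(x).
\]
We raise this to the power $\frac23$ and integrate, as for \eqref{g0}, to get
$\eps\int_0^1\Gamma^{2/3}\le C\E(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
\textit{Step 1: Two families of limits.}\\
Decompose $(0,1)$, up to a null set, into disjoint open intervals $I_l$ with
$\sum_l|I_l|^{1/3}<\infty$. Color each of them black or white. This colors the
layers $\{x\cdot n\in I_l\}$, and we consider two configurations.

In the first, black layers are austenite, and white layers belong to
$T_{\nu_3^+}$ with $\theta_1=\frac13$ and $\theta_2=\frac23$. A displacement
exists because $\frac13e_1+\frac23e_2=-2\,\nu_1^+\odot\nu_1^-$ and $n\in N_1$. In
the second, $\theta_1\equiv\theta_2\equiv\frac12$, and the black and white layers
form $T_{\nu_3^+}$ and $T_{\nu_3^-}$.

In both cases Proposition \ref{p:construction} applies with
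$p_\nu^\pm=\theta_{k\pm1}\chi_{[\nu]}$ and $g=C/\dist(x\cdot n,\partial I_l)$ on
the $l$-th layer. It gives $E_{\min}\le C\sum_l|I_l|^{1/3}<\infty$. The function
$\chi$ is the characteristic function of the black layers. We set
\[
U=\{x:\tfrac14<x\cdot n<\tfrac34,\ |x-(x\cdot n)n|<1\}.
\]

\textit{Step 2: Proof of (i).}\\
For each $j\ge j_1$ take a block of $2\lceil2^ja_j\rceil$ adjacent intervals of
length $8^{-j}$ with alternating colors. If $j_1$ is large, these blocks fit one
after another into $(\frac13,\frac23)$. Two further intervals fill the rest of
$(0,1)$. Then $\sum_l|I_l|^{1/3}\le2+2\sum_j(a_j+2^{-j})<\infty$. Translation by
$8^{-j}$ changes the color on a set of length at least
$2^ja_j8^{-j}=a_j(8^{-j})^{2/3}$.

\textit{Step 3: Proof of (ii).}\\
Let $K\subset[0,1]$ be the central Cantor set whose $j$-th stage consists of
$2^j$ intervals of length $r_j=8^{-j}(j+1)^{-6}$. Its Hausdorff dimension is
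$\lim_jj\log2/\log(1/r_j)=\frac13$. Split every gap into a black and a white
half. Then
\[
\sum_l|I_l|^{1/3}\le2\sum_j2^jr_j^{1/3}=2\sum_j(j+1)^{-2}<\infty .
\]
For every $j$, each point of $K$ has intervals of both colors and of length at
least $\frac38r_j$ within distance $r_j$. So the essential boundary contains the
product of $K$ with a disc, and has dimension at least $\frac73$. Theorem
\ref{t:main} gives the opposite inequality.

\textit{Step 4: Proof of (iii).}\\
Let $\theta_1\equiv\eps$, $\theta_2\equiv1-\eps$,
$T_{\nu_3^+}=\{x\cdot n<\frac12\}$ and $T_{\nu_3^-}=\{x\cdot n>\frac12\}$. For
$\nu\in N_3$ take $p_\nu^+=\eps\chi_{[\nu]}$ and $p_\nu^-\equiv1-\eps$, and for
the other normals take $p_\nu^\pm=0$. Proposition \ref{p:construction} applies
with $g=\eps/|x\cdot n-\frac12|$ and gives $E_{\min}\le C\eps^{2/3}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CO} A.~Capella and F.~Otto, A quantitative rigidity result for the
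cubic-to-tetragonal phase transition in the geometrically linear theory with
interfacial energy, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012).
\bibitem{C00} S.~Conti, Branched microstructures: scaling and asymptotic
self-similarity, \emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{C06} S.~Conti, A lower bound for a variational model for pattern
formation in shape-memory alloys, \emph{Contin. Mech. Thermodyn.} 17 (2006).
\bibitem{CDKZ} S.~Conti, J.~Diermeier, M.~Koser and B.~Zwicknagl, Asymptotic
self-similarity of minimizers and local bounds in a model of shape-memory alloys,
\emph{J. Elasticity} 147 (2021).
\bibitem{CKM} S.~Conti, R.~V.~Kohn and O.~Misiats, An energy minimization
approach to twinning with variable volume fraction, \emph{J. Elasticity} 155
(2024).
\bibitem{CM} S.~Conti and O.~Misiats, Scaling laws for linear-elastic two-variant
martensitic phase transitions in general domains, arXiv:2611.04329 (2026).
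\bibitem{DM} G.~Dolzmann and S.~M\"uller, The influence of surface energy on
stress-free microstructures in shape memory alloys, \emph{Meccanica} 30 (1995).
\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.
\bibitem{G} P.~G\'erard, Microlocal defect measures, \emph{Comm. Partial
Differential Equations} 16 (1991).
\bibitem{H} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space,
\emph{Potential Anal.} 5 (1996).
\bibitem{KM} R.~V.~Kohn and S.~M\"uller, Surface energy and microstructure in
coherent phase transitions, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{K} P.~Krokhmal, Higher moment coherent risk measures, \emph{Quant.
Finance} 7 (2007).
\bibitem{M} E.~J.~McShane, Extension of range of functions, \emph{Bull. Amer.
Math. Soc.} 40 (1934).
\bibitem{RT} A.~R\"uland and A.~Tribuzio, On the scaling of the
cubic-to-tetragonal phase transformation with displacement boundary conditions,
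\emph{J. Elasticity} 156 (2024).
\bibitem{S1} T.~M.~Simon, Rigidity of branching microstructures in shape memory
alloys, \emph{Arch. Ration. Mech. Anal.} 241 (2021); arXiv:1705.03664.
\bibitem{S2} T.~M.~Simon, Quantitative aspects of the rigidity of branching
microstructures in shape memory alloys via H-measures, \emph{SIAM J. Math. Anal.}
53 (2021); arXiv:1801.01338.
\bibitem{T} L.~Tartar, H-measures, a new approach for studying homogenisation,
oscillations and concentration effects in partial differential equations,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).
\end{thebibliography}
\end{document}
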